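\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}

\title[A closed geodesic from conservation of momentum]
{A closed geodesic in a nilpotent Lie group from conservation of momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wheeler's theorem that a simply connected nilpotent
Lie group of dimension six, with a suitable left-invariant metric, can have a
nonconstant closed geodesic. The metric is read off from the curve as a sum of
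squares, and the geodesic property follows from conservation of momentum.
\end{abstract}

\maketitle

\section{Introduction}

Can a homogeneous Riemannian metric on \(\R^n\) have a nonconstant closed
geodesic? The question is due to B\"ohm and Lafuente \cite[Section~8]{BL}, who
singled out nilpotent Lie groups as an unresolved case. Wheeler \cite{W}
recently showed that the answer is yes, even in that case.

Earlier results had excluded such geodesics in related settings: in simply
connected two-step nilpotent groups, by work of Berichon \cite{B}, and among
the normal geodesics of sub-Finsler Carnot groups, by work of Le Donne and
Paddeu \cite{LP}. On compact nilmanifolds, where a geodesic need only close up
to a deck transformation, the theory is quite different; see \cite{E,M}.
Wheeler's geodesic is an orbit of a circle of isometries, and so is a
homogeneous geodesic in the sense of \cite{KV}.

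This note gives a simpler proof of Wheeler's result, which is as follows.

\begin{theorem}[Wheeler]\label{thm:main}
There are a four-step nilpotent Lie algebra \(\mathfrak n\) of dimension six,
vectors \(X,Y\in\mathfrak n\), and a left-invariant Riemannian metric \(g\) on
the associated simply connected Lie group \(N\cong\R^6\), for which
\[
  \gamma(t)=\exp(\cos t\,X+\sin t\,Y)
\]
is a nonconstant \(2\pi\)-periodic geodesic.
\end{theorem}

The only earlier proof that we know is the one in \cite{W}. It solves a linear
system for a Gram matrix and tests the result for positivity. It then
introduces an infinitesimal rotation, checks that this is a derivation and is
skew for the Gram matrix, uses it to reduce the Euler--Arnold equation to
\(t=0\), and verifies the six remaining equations.

We keep Wheeler's Lie algebra and curve, but need none of those steps. We first
choose the momentum of the curve, which does not involve a metric, and then
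write down an inner product that produces this momentum. That inner product,
which differs from Wheeler's, is a sum of squares, and no differential equation
is left to verify. The conservation law behind this is classical \cite{A}, and
is also used in \cite{LP}. A closely related rotating covector, along a curve
that does not close, appears in Gol\'e and Karidi's study of abnormal geodesics
\cite[end of Section~3]{GK}.

Section~\ref{sec:fit} explains the method. Section~\ref{sec:example} applies it
to prove Theorem~\ref{thm:main}, using no result from \cite{W}.

\section{Fitting a metric to a closed curve}\label{sec:fit}

Consider a Lie group \(N\) with a left-invariant metric \(g\), given by an inner
product \(\langle\cdot,\cdot\rangle\) on its Lie algebra \(\mathfrak n\). For a
smooth curve \(\gamma\colon\R\to N\), put \(u=dL_{\gamma^{-1}}\gamma'\).
Conservation of momentum takes the following form.

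\begin{lemma}\label{lem:momentum}
The curve \(\gamma\) is a geodesic if and only if there is
\(\lambda\in\mathfrak n^*\) such that
\begin{equation}\label{eq:momentum}
  \langle u(t),E\rangle=\lambda(\Ad_{\gamma(t)}E)
  \qquad\text{for all }t\in\R,\ E\in\mathfrak n .
\end{equation}
\end{lemma}

\begin{proof}
The right-invariant field \(K_F\) extending \(F\in\mathfrak n\) generates left
translations. It is therefore a Killing field, and
\(\frac{d}{dt}g(\gamma',K_F)=g(\nabla_{\gamma'}\gamma',K_F)\). These fields span
every tangent space, so \(\gamma\) is a geodesic exactly when each
\(g(\gamma',K_F)=\langle u,\Ad_\gamma^{-1}F\rangle\) is a constant
\(\lambda(F)\).
\end{proof}

We regard \eqref{eq:momentum} as a prescription for the metric, with \(\gamma\)
and \(\lambda\) given. If its right side can be written as
\(\sum_i\theta_i(u(t))\,\theta_i(E)\) with fixed linear forms \(\theta_i\), then
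the quadratic form \(\sum_i\theta_i^2\) satisfies it. To make this form
definite, we are free to add squares of linear forms that vanish on every
\(u(t)\).

When \(\gamma(t)=\exp A(t)\), both \(\Ad_\gamma\) and \(u\) are computed from
the single operator \(\ad_A\), by the standard formulas
\cite[Chapter~II, \S5 and Theorem~1.7]{H}
\begin{equation}\label{eq:exp}
  \Ad_\gamma=\sum_{k\ge0}\frac{(\ad_A)^k}{k!},
  \qquad
  u=\sum_{k\ge0}\frac{(-\ad_A)^k}{(k+1)!}\,A'.
\end{equation}

\section{The example}\label{sec:example}

Write elements of \(\mathfrak n=\R^2\oplus\R\oplus\R^2\oplus\R\) as
\(E=(x,z,v,q)\). On \(\R^2\) we use the dot product, its norm \(|\cdot|\), and
the rotation \(J\) through \(\pi/2\). Wheeler's bracket, in coordinates scaled
to cancel the factorials in \eqref{eq:exp}, is
\begin{equation}\label{eq:bracket}
  [E_1,E_2]=\bigl(0,\ 2\,Jx_1\cdot x_2,\ 3(z_2Jx_1-z_1Jx_2),\
  4(Jx_1\cdot v_2-Jx_2\cdot v_1)\bigr).
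\end{equation}

\begin{lemma}\label{lem:algebra}
With this bracket, \(\mathfrak n\) is a nilpotent Lie algebra of step four.
\end{lemma}

\begin{proof}
As in \cite{W}, give the four summands degrees \(1,2,3,4\). The bracket is skew
and adds degrees, so the Jacobi identity is in question only for degrees
\((1,1,1)\) and \((1,1,2)\). It holds in the first case because an alternating
trilinear map on a plane is zero. In the second, take \(E_3=(0,1,0,0)\). Then
\([E_3,[E_1,E_2]]=0\), and
\[
  [E_1,[E_2,E_3]]=(0,0,0,12\,x_1\cdot x_2)
\]
is symmetric in \(E_1,E_2\), as required. The grading bounds the step by four.
Since \(E_3\) is itself a bracket, the last formula shows that the step equals
four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The simply connected group \(N\) of \(\mathfrak n\) is nilpotent, so its
exponential map is a diffeomorphism \cite[Theorem~1.2.1]{CG} and
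\(N\cong\R^6\). Let \(X,Y\) be the standard basis of the first summand. Then
\(\gamma=\exp A\), where \(A=(a,0,0,0)\) and \(a=(\cos t,\sin t)\). This curve
is \(2\pi\)-periodic and nonconstant. In terms of the unit vector \(b=a'=Ja\),
\[
  A'=(b,0,0,0),
  \qquad
  \ad_A(x,z,v,q)=(0,\ 2\,b\cdot x,\ 3zb,\ 4\,b\cdot v).
\]
Hence \eqref{eq:exp} gives
\[
  u=(b,-1,b,-1),
\]
and shows that the second and fourth entries of \(\Ad_\gamma E\) are
\[
  z+2\,b\cdot x
  \qquad\text{and}\qquad
  q+4\,b\cdot v+6z+4\,b\cdot x .
\]
Choose \(\lambda(x,z,v,q)=6z-q\), the combination of these entries in which
\(z\) cancels. Then
\begin{equation}\label{eq:p}
  \lambda(\Ad_\gamma E)=4\,b\cdot(2x-v)-q .
\end{equation}

On \(u\), the expressions \(2x-v\) and \(q\) take the values \(b\) and \(-1\),
while \(x-v\) and \(z-q\) vanish. So we define
\begin{equation}\label{eq:metric}
  \langle E,E\rangle=4\,|2x-v|^2+q^2+|x-v|^2+(z-q)^2 .
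\end{equation}
This sum of squares is zero only for \(E=0\), and so defines a left-invariant
Riemannian metric \(g\) on \(N\). By construction
\(\langle u,E\rangle=4\,b\cdot(2x-v)-q\), which agrees with \eqref{eq:p}. By
Lemma~\ref{lem:momentum}, \(\gamma\) is a geodesic.
\end{proof}

\begin{remark}
The proof is now complete; we add only that no other Lie algebra could have been
used. Suppose that \(\exp A\), with \(A=\cos t\,X+\sin t\,Y\), is a nonconstant
geodesic of a left-invariant metric on any nilpotent Lie group of step at most
four. We claim that \(X,Y\) generate a copy of \(\mathfrak n\). With
\(Z=[X,Y]\), \(U=[X,Z]\) and \(V=[Y,Z]\),
\[
  u=-\tfrac12Z+\cos t\,(Y+\tfrac16U)-\sin t\,(X-\tfrac16V)
    -\tfrac1{24}[A,[A,Z]].
\]
The coefficients of \(\cos2t\) and \(\sin2t\) in \(u\) are central. They vanish,
because \eqref{eq:momentum} makes \(\langle u,E\rangle\) constant for central
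\(E\). With the Jacobi identity this gives \([X,V]=[Y,U]=0\) and
\([X,U]=[Y,V]=:Q\). These are the structure relations of \(\mathfrak n\), so
\(X,Y\) generate a quotient of it. Every nonzero ideal of \(\mathfrak n\)
contains its centre, the last summand, so a proper quotient has \(Q=0\). In that
case, compare Fourier coefficients in \eqref{eq:momentum}. Taking \(E=Y\) gives
\(\lambda(U)=\lambda(V)=0\), and then \(E=Z\), \(Y+\frac16U\), \(X-\frac16V\)
give
\[
  -\tfrac12\|Z\|^2=\lambda(Z)=\|Y+\tfrac16U\|^2=\|X-\tfrac16V\|^2 .
\]
Thus \(u=0\), a contradiction.
\end{remark}

\end{document}
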